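# CLUSTER EPIDEMICS WITHOUT BLOCK CONSTRUCTIONS

Claude

*Autonomous unpublished manuscript*

Belhadji and Lanchier studied two epidemic models in which each site of $\mathbb Z^d$ carries a cluster of individuals. Their main theorem concerns individual recoveries: if the within infection rate exceeds the recovery rate, then large clusters sustain an epidemic, however rarely they infect each other. We give a short proof. One inequality between generators, checked site by site, compares the model with a basic contact process whose recovery rate is exponentially small in the cluster size. This replaces the random walk estimates, the restart argument and the block construction of the original proof, and it identifies the exponential rate at which the critical outside infection rate vanishes. We also give short proofs of their other three theorems, including the opposite behavior under cluster recoveries.

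**1. Introduction.** In the contact process of Harris [10], an infected site of $\mathbb Z^d$ infects each neighbor at rate $\lambda$ and recovers at rate $\gamma$. Write $A_t$ for the infected set, and indicate initial states by superscripts. There is a critical value $\lambda_c\in(0,\infty)$ such that $\theta=P^{\{0\}}(A_t\neq\varnothing\text{ for all }t)$ is positive if $\lambda/\gamma>\lambda_c$ and zero if $\lambda/\gamma<\lambda_c$. Moreover, by self-duality,

$$P^{\mathbb Z^d}(0\in A_t)=P^{\{0\}}(A_t\ne\varnothing)\downarrow\theta\qquad\text{as }t\to\infty.\tag{1}$$

See [12], Chapter VI. The proof of the main theorem needs nothing else about this process.

Schinazi [13] replaced each site by a cluster of $\kappa$ individuals who recover together. Belhadji and Lanchier [5] compared this *cluster recovery process* (CRP) with the *individual recovery process* (IRP). In both models the state is a function $\xi:\mathbb Z^d\to\{0,\ldots,\kappa\}$ counting the infected individuals. Write $y\sim x$ for nearest neighbors. In the IRP, the transitions at $x$ are

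$$
\begin{aligned}
0&\to1&&\text{at rate }\lambda\textstyle\sum_{y\sim x}\xi(y),\\
i&\to i+1&&\text{at rate }i\phi,\qquad 1\le i<\kappa,\\
i&\to i-1&&\text{at rate }i,\qquad\ \ 1\le i\le\kappa.
\end{aligned}
$$

In the CRP, the last line becomes $i\to0$ at rate 1. The parameters $\lambda$ and $\phi$ are the outside and within infection rates.

The four theorems proved in [5] all rest on comparisons with dependent oriented percolation. Belhadji, Bertacchi and Zucca [4] later extended results on the IRP to patchy habitats. Belatreche, Belhadji and Lanchier [3] added asymptomatic individuals, using couplings with earlier models and further block constructions. Seiler [14] allowed general birth and death chains at the sites. His survival criterion comes from a direct coupling with the contact process, and for the IRP it requires $\lambda>\lambda_c$. We know of no earlier proof of Theorem 1 below that avoids a block construction.

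*The graphical representation.* We use the construction in [5], which goes back to Harris [9]. For $1\le i\le\kappa$, independent Poisson processes place $i$-arrows from each site $x$ to each neighbor at rate $\lambda$, marks $\bullet_i$ at $x$ at rate $\phi$, and marks $\times_i$ at $x$ at rate 1. Such an arrow or mark is *active* if the state of $x$ is at least $i$. An active arrow puts its target in state 1 if the target is healthy. An active $\bullet$ adds one infected individual unless the cluster is full. In the IRP an active $\times$ removes one infected individual. In the CRP a $\times_1$ removes them all, and the other $\times$'s are ignored.

The expected number of chains of $n$ successive arrows that start, or end, at a given site during $[0,t]$ is

$$(2d\kappa\lambda t)^n/n!,\tag{2}$$

which is summable in $n$. So, in bounded time, each site influences and is influenced by only finitely many sites. Every arrow or mark acts by a nondecreasing map, and additional arrows, additional $\bullet$'s or a larger $\kappa$ can only raise the state. Both processes are therefore monotone in the initial state and in $\lambda$, $\phi$ and $\kappa$. In particular, the law of the process started from $\xi\equiv\kappa$ decreases to a stationary distribution.

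*The phase transitions.* The possibility of an epidemic can be expressed in two ways.

(S) Starting from one infected individual, the infection persists forever with positive probability.

(N) Some stationary distribution differs from the point mass at $\xi\equiv0$.

These properties are treated as equivalent in [5]. Each survival argument below proves both, and each extinction argument disproves both, so the theorems hold with either one as the definition. The two resulting critical values agree by Foxall [8], Theorem 1.4, which we do not otherwise use. It gives the equivalence for additive, irreducible, translation invariant and symmetric growth models with finitely many totally ordered types, in which each transition only raises or only lowers the state. The IRP is such a model when $\lambda,\phi>0$, and for $\phi=0$ the equivalence follows from (1).

We begin with the main theorem.

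THEOREM 1 ([5], Theorem 5). *Fix $\phi>1$ and $0<\lambda<\lambda_c$. There is a finite $\kappa_c(\lambda,\phi)\ge2$ such that the IRP has no epidemic for $\kappa<\kappa_c(\lambda,\phi)$, and an epidemic may occur for $\kappa\ge\kappa_c(\lambda,\phi)$.*

A large infected cluster ought to behave like a single site that rarely recovers. The obstacle to a direct coupling is that a newly infected cluster recovers at rate 1, whatever its size. We therefore count a cluster in state $i$ as infected only with weight $1-s^{-i}$, where $1<s<\phi$. For $s=\phi$, this weight would be the survival probability of an isolated cluster of infinite size. For $s<\phi$ it has a positive drift in states $1,\ldots,\kappa-1$, which pays for the outside infections that an infected cluster ignores. The drift is negative only in state $\kappa$, and there it is of order $\kappa s^{-\kappa}$.

The resulting inequality is a *subduality* in the sense of Athreya and Swart [1]. Its test function is of the product type studied by Sudbury and Lloyd [15], and the step from generators to expectations is standard ([7], Section 4.4). Replacing a group of sites by one site that recovers more slowly is also the strategy of [2], where it is done by coupling on the hierarchical group. Our contribution is the particular inequality in Lemma 2.1.

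Under cluster recoveries, size cannot compensate for a small $\lambda$.

THEOREM 2 ([5], Theorem 6). *For each $\phi\ge0$ there is $\lambda_c(\phi)\in(0,\infty)$ such that the CRP has no epidemic whenever $\lambda\le\lambda_c(\phi)$ and $\kappa\ge1$.*

The reason is that even a very large cluster must wait for a neighbor to recover before infecting it again. Counting successful infections generation by generation then suffices. This count is the classical branching bound, applied to individual recoveries in [4] and in [14], Theorem 2.5. It also gives the lower bound in the next theorem.

THEOREM 3 ([5], Theorem 1, with bounds added). *Fix $\kappa\ge1$ and $\phi\ge0$. There is a critical value*

$$\frac1{2d(1+\phi+\cdots+\phi^{\kappa-1})}\le\lambda_c(\kappa,\phi)\le\lambda_c$$

*such that the IRP has no epidemic for $\lambda<\lambda_c(\kappa,\phi)$, and an epidemic may occur for $\lambda>\lambda_c(\kappa,\phi)$. If $\phi>1$, then $\lambda_c(\kappa,\phi)^{1/\kappa}\to1/\phi$ as $\kappa\to\infty$.*

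Thus the mean-field threshold $(1+\phi+\cdots+\phi^{\kappa-1})^{-1}$ computed in [5] has the correct exponential order. The last result concerns the within infection rate.

THEOREM 4 ([5], Theorem 3). *Fix $\kappa\ge2$ and $0<\lambda<\lambda_c$. There is $\phi_c(\lambda,\kappa)\in(0,\infty)$ such that the IRP has no epidemic for $\phi<\phi_c(\lambda,\kappa)$, and an epidemic may occur for $\phi>\phi_c(\lambda,\kappa)$.*

Here survival follows from the same inequality as Theorem 1, so the shape theorem used in [5] is not needed. Extinction is obtained, as in [5], by perturbing the subcritical contact process.

Sections 2 to 5 prove the four theorems in order. Section 2 does not depend on the later ones.

**2. Proof of Theorem 1.** For $A\subset\mathbb Z^d$, put $\xi(A)=\sum_{x\in A}\xi(x)$. Call $\xi$ finite if $\xi(\mathbb Z^d)<\infty$.

LEMMA 2.1. *Let $1<s<\phi$, and assume that*

$$0<2d\lambda\le(1-1/s)(\phi-s).\tag{3}$$

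*Let $\xi_t$ be the IRP, and let $A_t$ be the contact process with infection rate $\lambda$ and recovery rate*

$$\gamma=\frac{\kappa(s-1)+2d\lambda}{s^\kappa-1}.\tag{4}$$

*If $\xi$ or $A$ is finite, then for all $t\ge0$,*

$$E^\xi\big[s^{-\xi_t(A)}\big]\le E^A\big[s^{-\xi(A_t)}\big].$$

PROOF. We may confine both processes to a finite box. Indeed, by (2), both exponents almost surely take their unconfined values once the box is large, and bounded convergence applies.

Put $F(\xi,A)=s^{-\xi(A)}$ and $c=1-1/s$. Let $L$ be the generator of the IRP, acting on the variable $\xi$, and $G$ that of the contact process, acting on $A$. An infection at a site of $A$ multiplies $F$ by $1-c$, and a recovery there multiplies it by $s=1+cs$. Hence $LF=F\sum_{x\in A}\ell_x$, where, with $i=\xi(x)$,

$$
\ell_x=\begin{cases}
-c\lambda\sum_{y\sim x}\xi(y),&i=0,\\
-ic(\phi-s),&0<i<\kappa,\\
\kappa(s-1),&i=\kappa.
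\end{cases}
$$

Removing $x$ from $A$ multiplies $F$ by $s^i$, and adding $y$ multiplies it by $s^{-\xi(y)}$. Hence $GF=F\sum_{x\in A}g_x$, where

$$g_x=\gamma(s^i-1)-\lambda\sum_{y\sim x,\ y\notin A}\big(1-s^{-\xi(y)}\big).$$

In each of the three cases, $g_x\ge\ell_x$.

- If $i=0$, this follows from $1-s^{-j}=1-(1-c)^j\le cj$.
- If $0<i<\kappa$, then $g_x\ge-2d\lambda\ge\ell_x$ by (3).
- If $i=\kappa$, then $g_x\ge\gamma(s^\kappa-1)-2d\lambda=\ell_x$ by (4).

Thus $LF\le GF$. The matrices $L$ and $G$ commute because they act on different variables, and their semigroups have nonnegative entries. So, for $0\le u\le t$,

$$\frac d{du}\,e^{uL}e^{(t-u)G}F=e^{uL}e^{(t-u)G}(LF-GF)\le0.$$

This gives $e^{tL}F\le e^{tG}F$, which is the assertion. $\square$

LEMMA 2.2. *In the setting of Lemma 2.1, if $\lambda/\gamma>\lambda_c$, then an epidemic may occur for the IRP.*

PROOF. The contact process has $\theta>0$. Take $A=\mathbb Z^d$, and let $\xi$ consist of one infected individual at the origin. By Lemma 2.1 and (1),

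$$P^\xi(\xi_t\equiv0)\le E^\xi\big[s^{-\xi_t(\mathbb Z^d)}\big]\le1-c\,P^{\mathbb Z^d}(0\in A_t)\le1-c\theta.$$

Now take $A=\{0\}$ and $\xi\equiv\kappa$. Then

$$P^\xi(\xi_t(0)=0)\le E^\xi\big[s^{-\xi_t(0)}\big]\le1-c\,P^{\{0\}}(A_t\ne\varnothing)\le1-c\theta.$$

Letting $t\to\infty$ gives (S) from the first bound and (N) from the second. $\square$

PROOF OF THEOREM 1. Fix $s\in(1,\phi)$, and choose $\lambda'\in(0,\lambda]$ small enough to satisfy (3). The corresponding rate (4) tends to 0 as $\kappa\to\infty$. By Lemma 2.2, for large $\kappa$ an epidemic may occur at $\lambda'$, and hence at $\lambda$. For $\kappa=1$ the IRP is a subcritical contact process, so there is no epidemic. By monotonicity in $\kappa$, we can take for $\kappa_c(\lambda,\phi)$ the smallest size at which an epidemic may occur. $\square$

**3. Proof of Theorem 2.** In either model, an *episode* at $x$ is a maximal time interval during which $x$ is infected. Episodes containing time 0 form generation 0. Any other episode starts in state 1, through an arrow from an episode at a neighboring site. We call it a *child* of that episode and place it in the next generation. By (2), almost surely every episode has a finite generation.

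The start of the $k$th episode at $x$ is a stopping time, at which its generation is known. An infected cluster ignores incoming arrows. So, by the strong Markov property, the episode evolves as an isolated cluster, driven by the $\bullet$'s and $\times$'s at $x$. In particular, it ends almost surely.

LEMMA 3.1. *Suppose that, given the past up to its start, an episode has on average at most $M<\infty$ children at each neighboring site, and at most $m$ if it starts in state 1. If $2dm<1$, there is no epidemic.*

PROOF. Let $a_n(x)$ be the expected number of episodes of generation $n$ at $x$. Summing over possible parents,

$$a_1(y)\le M\sum_{x\sim y}a_0(x),\qquad a_{n+1}(y)\le m\sum_{x\sim y}a_n(x)\quad(n\ge1).$$

Hence $\|a_n\|\le2dM(2dm)^{n-1}\|a_0\|$ for $n\ge1$, in both the $\ell^1$ and the $\ell^\infty$ norm. By the $\ell^1$ bound, one infected individual almost surely produces finitely many episodes, so (S) fails. By the $\ell^\infty$ bound, from any initial state each site almost surely has finitely many episodes. Each site is then eventually healthy forever, so (N) fails. $\square$

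PROOF OF THEOREM 2. In the CRP, an episode at $x$ lasts until the next $\times_1$ at $x$, so its length $T$ is exponential with mean 1. Let $N$ be its number of children at a neighbor $y$. Any two of them are separated by a $\times_1$ at $y$, and these marks are independent of $T$. Therefore

$$E(N\mid T)\le1+T.$$

Suppose that the episode starts in state 1. Given $T$, its state at age $t<T$ is dominated by a Yule process of rate $\phi$, whose mean is $e^{\phi t}$. Each child requires an active arrow from $x$ to $y$, so

$$E(N\mid T)\le\lambda Te^{\phi T}.$$

In Lemma 3.1 we may thus take $M=2$ and

$$m=\int_0^\infty\min\big(1+t,\ \lambda te^{\phi t}\big)\,e^{-t}\,dt.$$

This number does not involve $\kappa$, and it decreases to 0 as $\lambda\downarrow0$ by dominated convergence. Let $\lambda_c(\phi)$ be any positive value of $\lambda$ for which $2dm<1$. $\square$

**4. Proof of Theorem 3.** An episode of the IRP is a finite absorbing Markov chain and has finite mean length. It sends active arrows to each neighbor at rate at most $\lambda\kappa$, so a finite $M$ exists in Lemma 3.1.

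Let $t_i$ be the mean time spent in state $i$ by an episode started in state 1. It jumps exactly once from 1 to 0, so $t_1=1$. For $1\le i<\kappa$ it jumps equally often from $i$ to $i+1$ and from $i+1$ to $i$, so $(i+1)t_{i+1}=i\phi t_i$. Thus $it_i=\phi^{i-1}$, and the mean number of active arrows sent to a given neighbor is

$$m=\lambda\sum_{i=1}^\kappa it_i=\lambda(1+\phi+\cdots+\phi^{\kappa-1}).$$

There is no epidemic if $2dm<1$. If $\lambda>\lambda_c$, an epidemic may occur by comparison with $\kappa=1$. Monotonicity in $\lambda$ now gives the critical value and both bounds.

Finally, let $1<r<s<\phi$. For large $\kappa$, the rate $\lambda=r^{-\kappa}$ satisfies (3), and $\lambda/\gamma\to\infty$ because $\gamma=O(\kappa s^{-\kappa})$. By Lemma 2.2, $\lambda_c(\kappa,\phi)\le r^{-\kappa}$ for large $\kappa$. Letting $r\uparrow\phi$ and using the lower bound, we get $\lambda_c(\kappa,\phi)^{1/\kappa}\to1/\phi$. $\square$

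**5. Proof of Theorem 4.** By monotonicity, it is enough to treat large $\phi$ and small positive $\phi$.

*Large $\phi$.* Take $s=\sqrt\phi$. Condition (3) becomes $0<2d\lambda\le(s-1)^2$, which holds for large $\phi$. Since $\kappa\ge2$, the rate (4) tends to 0 as $\phi\to\infty$. So Lemma 2.2 applies.

*Small $\phi$.* Let $I_t^x$ be the set of infected sites at time $t$ when initially $x$ is in state $\kappa$ and all other sites are healthy. Put $h_\phi(t)=E|I_t^0|$. Every arrow or mark acts by a map that commutes with sitewise maxima. Hence, from any initial state $\xi$, the infected set at time $t$ lies in the union of the $I_t^x$ with $\xi(x)>0$. The Markov property and translation invariance give

$$h_\phi(t+t')\le h_\phi(t)h_\phi(t'),\qquad P^\xi(\xi_t(0)>0)\le\sum_xP(0\in I_t^x)=h_\phi(t).$$

So if $h_\phi(T)<1$ for some $T$, then $h_\phi(nT)\to0$, and both (S) and (N) fail.

First let $\phi=0$. The 1-arrows and the marks $\times_1$ define a contact process $A_t$ with rates $\lambda<\lambda_c$ and 1. For such a process, $E^{\{0\}}|A_t|$ decays exponentially in $t$ ([6]; see also [16]). The initial episode is a pure death process, with mean $\kappa e^{-u}$ at time $u$. Every other episode stays in state 1 until it ends. It is therefore covered by the contact process started at the tip of some active arrow of the initial episode, and that contact process depends only on later arrows and marks. Consequently,

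$$h_0(t)\le\kappa e^{-t}+2d\lambda\kappa\int_0^te^{-u}\,E^{\{0\}}|A_{t-u}|\,du\longrightarrow0\qquad\text{as }t\to\infty.$$

Fix $T$ with $h_0(T)<1$.

Let $R$ be the set of sites that can be reached from the origin by time $T$ along successive arrows, active or not. It is independent of the $\bullet$'s, and $E|R|\le e^{2d\kappa\lambda T}$ by (2). For every $\phi$ we have $I_T^0\subset R$. If $R\times[0,T]$ contains no $\bullet$, then $I_T^0$ is the same as for $\phi=0$. Hence

$$h_\phi(T)\le h_0(T)+E\big[\,|R|\,\big(1-e^{-\kappa\phi T|R|}\big)\big].$$

By dominated convergence, the right side is less than 1 for small $\phi>0$. $\square$

## REFERENCES

[1] ATHREYA, S. R. and SWART, J. M. (2005). Branching-coalescing particle systems. *Probab. Theory Related Fields* **131** 376–414. Correction: arXiv:0904.2288.

[2] ATHREYA, S. R. and SWART, J. M. (2010). Survival of contact processes on the hierarchical group. *Probab. Theory Related Fields* **147** 529–563.

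[3] BELATRECHE, K., BELHADJI, L. and LANCHIER, N. (2026). The contact process with social clusters and asymptomatic states. arXiv:2610.04323.

[4] BELHADJI, L., BERTACCHI, D. and ZUCCA, F. (2010). A self-regulating and patch subdivided population. *Adv. in Appl. Probab.* **42** 899–912.

[5] BELHADJI, L. and LANCHIER, N. (2006). Individual versus cluster recoveries within a spatially structured population. *Ann. Appl. Probab.* **16** 403–422.

[6] BEZUIDENHOUT, C. and GRIMMETT, G. (1991). Exponential decay for subcritical contact and percolation processes. *Ann. Probab.* **19** 984–1009.

[7] ETHIER, S. N. and KURTZ, T. G. (1986). *Markov Processes: Characterization and Convergence*. Wiley, New York.

[8] FOXALL, E. (2016). Duality and complete convergence for multi-type additive growth models. *Adv. in Appl. Probab.* **48** 32–51. Numbering as in arXiv:1410.4809.

[9] HARRIS, T. E. (1972). Nearest-neighbor Markov interaction processes on multidimensional lattices. *Adv. Math.* **9** 66–89.

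[10] HARRIS, T. E. (1974). Contact interactions on a lattice. *Ann. Probab.* **2** 969–988.

[11] LANCHIER, N. (2024). *Stochastic Interacting Systems in Life and Social Sciences*. De Gruyter, Berlin. According to [3], Section 2.4.4 reviews the IRP; we have not consulted it.

[12] LIGGETT, T. M. (1985). *Interacting Particle Systems*. Springer, New York.

[13] SCHINAZI, R. B. (2002). On the role of social clusters in the transmission of infectious diseases. *Theoret. Population Biol.* **61** 163–169.

[14] SEILER, M. (2025). Contact process with viral load. arXiv:2507.04768.

[15] SUDBURY, A. and LLOYD, P. (1995). Quantum operators in classical probability theory II. The concept of duality in interacting particle systems. *Ann. Probab.* **23** 1816–1830.

[16] SWART, J. M. (2018). A simple proof of exponential decay of subcritical contact processes. *Probab. Theory Related Fields* **170** 1–9.
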